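\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nh}{\nabla_h}
\newcommand{\Dh}{\Delta_h}
\newcommand{\Ph}{\mathbb{P}_h}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\n}[1]{\|#1\|_{\mathcal{N}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The critical Froude number of a 3D periodic Boussinesq system.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a strongly stratified fluid in an arbitrary periodic box when the Froude number $\e$ and the viscosity $\nu$ are both small. At fixed thermal diffusivity we show that the critical Froude number for layerwise two-dimensional motion is $\nu$, up to logarithms. If $\e|\log\e|^N\leq\nu$, large, smooth, well-prepared data generate global solutions. Their vertical vorticity obeys the maximum principle up to a small error, and they follow the stratified two-dimensional Navier--Stokes equations on every time window of fixed length. If $\e$ is any fixed multiple of $\nu$, this description fails for some data of the same class. When the diffusivity exceeds $|\log\e|^2$ the data need no preparation.
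\end{abstract}

\maketitle

\section{Introduction.}

The subject of this article is the Boussinesq system
\begin{equation}\label{PBS}\tag{PBS$_\e$}
\left\{
\begin{aligned}
&\partial_t v+v\cdot\nabla v-\nu\Delta v-\e^{-1}\theta e_3=-\nabla\pi,\\
&\partial_t\theta+v\cdot\nabla\theta-\kappa\Delta\theta+\e^{-1}w=0,\\
&\dive v=0,\qquad (v,\theta)|_{t=0}=V_0,
\end{aligned}\right.
\end{equation}
on $\T^3=\prod_{i=1}^3\R/2\pi a_i\mathbb Z$, with arbitrary $a_i>0$. We write $x=(x_h,x_3)$, $V=(v,\theta)$ and $v=(u,w)$, where $u$ is the horizontal velocity. The Froude number is $\e$, the Reynolds number is $1/\nu$ and the P\'eclet number is $1/\kappa$.

The terms of order $1/\e$ are skew-symmetric, so $\e\to0$ is a singular limit of the kind considered by S.~Klainerman and A.~Majda \cite{KM}. The periodic theory is due to S.~Schochet \cite{Sch}, P.~Embid and A.~Majda \cite{EM}, I.~Gallagher \cite{Gal}, and A.~Babin, A.~Mahalov and B.~Nicolaenko \cite{BMN}. The last two works show that fast oscillations can produce global smooth solutions from large data. S.~Scrobogna \cite{S1} proved this for \eqref{PBS}, on almost every torus and for data with zero horizontal average. He also showed that the non-oscillating part of the solution converges to a solution $U=U(t,x_h,x_3)\in\R^2$ of
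\begin{equation}\label{lim}\tag{NS$_h$}
\partial_tU+U\cdot\nh U-\nu\Delta U=-\nh\pi,\qquad \dive_hU=0 .
\end{equation}
V.-S.~Ngo and S.~Scrobogna \cite{NS} studied resonant tori and nonzero horizontal averages when $\kappa=0$. For the whole space we refer to \cite{S2,Ch} in the viscous case and to \cite{Wi,Ta} in the inviscid case.

These viscous results keep $\nu$ fixed, and the inviscid ones hold on bounded time intervals. They leave open the question on which the use of \eqref{lim} depends: \emph{how strong must the stratification be at a given Reynolds number?} The threshold in \cite{S1} involves small divisors and iterated exponentials of $1/\nu$. Some exponential loss is to be expected whenever $V$ is compared with a single solution of \eqref{lim}, since such solutions can be unstable and live for a time $1/\nu$. We avoid this comparison, and we answer the question, up to logarithms, for every fixed $\kappa$.

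\subsection{Notation.}\label{sec:not}

All data are divergence-free and have zero average on $\T^3$. The horizontal average is written $\av f$, so that $\av w=0$. We set
\[
\omega=\partial_1u_2-\partial_2u_1,\qquad \Ph=1-\nh\Dh^{-1}\dive_h,\qquad
\bar u=\Ph u,\qquad \tilde u=u-\bar u=-\nh\Dh^{-1}\partial_3w,
\]
and $D=\partial_t+v\cdot\nabla$. We call $\bar u$ the \emph{kernel part} and $\Pi V=(\tilde u,w,\theta)$ the \emph{oscillating part}. On a general four-component field, $\Pi$ is preceded by the Leray projector. It is then an orthogonal projection which annihilates gradients and all fields $(b,0,0)$ with $\dive_hb=0$. The parameters used throughout are
\[
\delta=\sqrt\nu,\qquad A=\nu/\e,\qquad \ell=|\log\e|+\kappa+1/\kappa .
\]
Except in Theorem \ref{thm:fail} and its proof we assume
\begin{equation}\label{regime}
\e\,\ell^N\leq\nu\leq1,
\end{equation}
where $N$ is a large absolute constant, chosen last. Thus $\ell^N\leq A\leq1/\e$.

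Constants $C,c$ may depend on the torus and on the bound $M$ for the data, and $a\approx b$ means $ca\leq b\leq Ca$. We take $\e$ small in terms of these constants. The notation $a\lesssim b$ means $a\leq\ell^{m}b$ with an absolute exponent $m$ \emph{independent of $N$}. In particular, a quantity $\lesssim A^{-1/12}$ is smaller than any prescribed power of $1/\ell$ once $N$ is large.

\subsection{Anisotropic spaces.}

We work on $[0,T]\times\T^3$ with $T\leq T_*=\ell^3/\nu$, and we extend functions by zero to other times. Unless stated otherwise, $L^2$ and $L^\infty$ refer to space and time. For $g=g(t,x_3)$, regarded as periodic in $x_3\in\R$, and for $f=f(t,x)$, let
\begin{gather*}
\mathfrak M(g)^2=\sup_{R\geq1,\ t_0,\ z_0}\ \frac1{\delta R}\int_{|t-t_0|\leq R^2}\int_{|x_3-z_0|\leq\delta R}g^2\,dx_3\,dt,\\
f^\sharp(t,x_3)=\sup_{x':\,|x_3'-x_3|\leq\delta}|f(t,x')|,\qquad
\n f=\|f\|_\infty+\mathfrak M(f^\sharp).
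\end{gather*}
The norm of $\cN$ is invariant under translations, and
\begin{equation}\label{normprop}
\n{fg}\leq\|f\|_\infty\n g,\qquad
c\|f\|_{L^2}\leq\n f\leq\|f\|_\infty+2\|f\|_{L^2_tL^\infty_x},\qquad \n1\lesssim\delta^{-1}.
\end{equation}
It is adapted to the vertical heat kernel $\Gamma(t,x_3)=(4\pi\nu t)^{-1/2}e^{-x_3^2/4\nu t}$, $t>0$.

\begin{lemma}\label{lem:heat}
On all of $\R_t\times\R_{x_3}$ one has $\Gamma*(f_1^\sharp f_2^\sharp)\lesssim\n{f_1}\n{f_2}$ and $|\partial_3\Gamma|*f^\sharp\lesssim\delta^{-1}\n f$. Conversely, $\mathfrak M(g)^2\leq C\sup\Gamma*g^2$.
\end{lemma}

\begin{proof}
For time lags at most $1$ use the $L^\infty$ norms. For lags in $[R^2,4R^2]$, $R\geq1$, we have $\Gamma+\delta R|\partial_3\Gamma|\leq C(\delta R)^{-1}e^{-c(x_3/\delta R)^2}$. By Cauchy--Schwarz these lags contribute at most $C\mathfrak M(f_1^\sharp)\mathfrak M(f_2^\sharp)$ and $C\delta^{-1}\mathfrak M(f^\sharp)$. At a given time only $O(\ell)$ dyadic $R$ contribute. For the converse, evaluate $\Gamma*g^2$ at $(t_0+2R^2,z_0)$.
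\end{proof}

\subsection{Results.}

Our main result is the following one.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ with the following property. Let $M>0$, $\e\leq\e_0(M,\T^3)$, $\kappa>0$ and $\e\ell^N\leq\nu\leq1$. Assume
\begin{equation}\label{data}
\|V_0\|_{H^{50}}\leq M,\qquad \|(w_0,\theta_0)\|_{H^{50}}\leq\e\ell^2 .
\end{equation}
Then \eqref{PBS} has a unique global solution $V\in\mathcal C(\R_+;H^{50})$, and on $\R_+\times\T^3$
\begin{equation}\label{bounds}
|\omega|\leq\|\omega_0\|_\infty+\ell^{-1},\qquad
|\nh u|+\sqrt\nu\,|\partial_3u|\lesssim1,\qquad
|\dive_hu|+\frac{|\nh w|}{\sqrt\nu}\leq\Big(\frac\e\nu\Big)^{1/2}.
\end{equation}
Moreover, for every $t_0\geq0$, the solution $U$ of \eqref{lim} with $U(t_0)=\bar u(t_0)$ satisfies
\begin{equation}\label{track}
\sup_{x_3}\|(u-U)(t_0+t,\cdot,x_3)\|_{L^2(\T^2_h)}\leq C\Big(\frac\e\nu\Big)^{e^{-Ct}/6},\qquad t\geq0,
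\end{equation}
where $C$ depends only on $M$ and $\T^3$.
\end{theorem}

Condition \eqref{data} allows every smooth $(u_0,0,0)$ with $\dive_hu_0=0$, whatever its size and its dependence on $x_3$. Nothing is assumed about resonances or about $\av{u_0}$. At small P\'eclet number the fluid prepares its own data.

\begin{cor}\label{cor}
Let $\e\leq\e_0(M,\T^3)$, assume \eqref{regime}, and let $\kappa\geq|\log\e|^2$. Then every $V_0$ with $\|V_0\|_{H^{100}}\leq M$ generates a global solution. The conclusions of Theorem \ref{thm:main} hold when the initial time is replaced by some $t_1\leq C/|\log\e|$.
\end{cor}

For fixed $\kappa$, hypothesis \eqref{regime} asks that $\nu/\e$ exceed a power of $|\log\e|$. No constant can replace this power.

\begin{theorem}\label{thm:fail}
Fix the torus, $\kappa>0$, $A>0$ and an integer $m\geq50$. There are $n,c,C>0$ and a sequence $\e\to0$ such that the following holds with $\nu=A\e$. There are data with
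\[
\|V_0-(\gamma_\e\sin nx_2,0,0,0)\|_{H^m}\leq\e^m,\qquad\gamma_\e\to1,
\]
whose solution is smooth up to a time $T_\e\leq C|\log\e|$ and satisfies $\|\dive_hu(T_\e)\|_{L^2(\T^3)}\geq c$.
\end{theorem}

\begin{rem}
The threshold is sharp for layerwise two-dimensional behavior; we do not claim blow-up beyond it. Compared with \cite{S1} we ask for smoother data and, at fixed $\kappa$, for prepared data. For $\kappa=\nu$, condition \eqref{regime} is polynomial in $\nu$, but it does not reach the condition $\e^2\ll\nu$ predicted in \cite{BBLC}.
\end{rem}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:lin} treats the linear problem. Some oscillating modes are waves and the others are overdamped.
\item Section \ref{sec:boot} sets up a continuity argument on $[0,T_*]$.
\item Section \ref{sec:ker} treats the kernel part. The dissipation of enstrophy bounds the vertical shear in $\cN$. The source $\partial_3u\wedge\nh w$ of vorticity is a product of two functions in $\cN$, so Lemma \ref{lem:heat} replaces Gronwall's lemma.
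\item Section \ref{sec:osc} bounds $\nh w$ in $\cN$. Overdamped modes are estimated along trajectories. For waves we estimate the time derivative in $L^2$. No small divisor appears.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor}, and Section \ref{sec:fail} proves Theorem \ref{thm:fail}.
\end{itemize}

\subsection{Physical motivation and previous works on similar systems.}

D.~K.~Lilly \cite{Li} observed that independent layers slide apart and create vertical shear. Viscosity should stop this process at thickness $\delta$, so that $\partial_3u\sim1/\delta$. The Richardson number is then $\mathrm{Ri}=\nu/\e^2$. At small Prandtl number $\mathrm{Pr}=\nu/\kappa$, as in stellar interiors, J.-P.~Zahn \cite{Za} argued that a shear is stable when $\mathrm{Ri}\,\mathrm{Pr}$ is large. Here $\mathrm{Ri}\,\mathrm{Pr}=A^2/\kappa$. The same number arises from the hydrostatic balance $\theta\simeq\e\partial_3\pi$ and the balance $w\simeq\e\kappa\Delta\theta$ of F.~Ligni\`eres \cite{Lg}, which give $\partial_3w\sim\kappa/A^2$.

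L.~Cope, P.~Garaud and C.~P.~Caulfield \cite{CGC} simulated forced horizontal shear flows at low P\'eclet number. They found a viscous layered regime when $A^2/\kappa$ exceeds about $5$, and turbulent patches below that value; see also \cite{Ga}. Theorems \ref{thm:main} and \ref{thm:fail} establish this scaling in $\e$ and $\nu$ for unforced flows, up to logarithms.

The closest rigorous result known to us is the energy stability of a given parallel shear in the reduced model of Ligni\`eres, due to P.~Garaud, B.~Gallet and T.~Bischoff \cite{GGB}. In another direction, B.~Cheng and Z.~Sakellaris \cite{CS} obtain global solutions at finite parameters for a near-resonant approximation of the rotating stratified system.

\subsection{Elements of Littlewood--Paley theory.}

Let $K,k\geq1$ be dyadic, $K\leq Ck$, and put $\mu=\delta k$. A multiplier is \emph{of type $(K,k)$} if its symbol is $b(\xi_h/K,\xi_3/k)$, with $b$ supported in a fixed ball and $\|b\|_{C^{20}}\lesssim1$. Its norm on $L^2$, $L^\infty$ and $\cN$ is $\lesssim1$. We use two smooth partitions of unity, with a small constant $c_0$.
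\begin{itemize}
\item The \emph{isotropic blocks} $P_k$ are of type $(k,k)$. Each is supported in a cube of side $c_0k$ on which $|\xi|\approx k$. They sum to the identity on functions of zero average.
\item The \emph{blocks} $P$ are of type $(K,k)$. Each is supported in a box of sides $c_0K,c_0K,c_0k$ on which $|\xi_h|\approx K$ and $|\xi|\approx k$. They sum to the identity on functions of zero horizontal average.
\end{itemize}
There are boundedly many blocks of each size. Bernstein's inequality reads $\|Pf\|_{L^\infty_x}\leq CKk^{1/2}\|Pf\|_{L^2_x}$. The usual horizontal dyadic projections are written $\triangle^h_K$.

If $B$ has type $(K,k)$ and kernel $\mathcal K$, then $[v\cdot\nabla,B]f(x)=\int\mathcal K(y)(v(x)-v(x-y))\cdot\nabla f(x-y)\,dy$. Hence
\begin{align}
\n{[v\cdot\nabla,B]f}&\lesssim K^{-1}\big(\n{\nabla u}\|\nh f\|_\infty+\n{\nabla w}\|\partial_3f\|_\infty\big),\label{C1}\\
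\n{[u\cdot\nh,B]f}&\lesssim\|\nh u\|_\infty\n f+k^{-1}\|\partial_3u\|_\infty\n{\nh f},\label{C2}\\
\n{[w\partial_3,B]f}&\lesssim\|w\|_\infty\n{\partial_3f}.\label{C3}
\end{align}
For \eqref{C2}, split the increment of $u$ into a vertical and a horizontal one, and integrate by parts in $y_h$ in the latter. Estimates \eqref{C2} and \eqref{C3} also hold for horizontal symbols $b(\xi_h/K)$, and then the last term of \eqref{C2} is absent.

\section{The linear problem.}\label{sec:lin}

For $\xi_h\neq0$ put $a=|\xi|\hat w/|\xi_h|$, so that $|a|=|\mathcal F(\tilde u,w)|$. Without the nonlinear terms,
\begin{equation}\label{lin}
\partial_ta+\nu|\xi|^2a-\Omega\hat\theta=0,\qquad
\partial_t\hat\theta+\kappa|\xi|^2\hat\theta+\Omega a=0,\qquad \Omega=\frac{|\xi_h|}{\e|\xi|}.
\end{equation}

\begin{lemma}\label{lem:semi}
Let $s=(\nu+\kappa)|\xi|^2/\Omega$ and $\eta=\kappa/(1+s^2)$. The propagator of \eqref{lin} has norm at most $2e^{-\eta|\xi|^2t/5}$.
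\end{lemma}

\begin{proof}
Let $E=|a|^2+|\hat\theta|^2$. The function $E+\eta|\xi|^2\Omega^{-1}\operatorname{Re}(\bar a\hat\theta)$ lies between $3E/4$ and $5E/4$, and its derivative is at most $-\eta|\xi|^2E/2$.
\end{proof}

When $s$ is large there is no oscillation, and $w$ is damped at the rate
\[
d(\xi)=\nu|\xi|^2+\frac{|\xi_h|^2}{\e^2\kappa|\xi|^4}.
\]
On a block we write $d$ for the value at the center. Up to powers of $\ell$ it equals $\mu^2+A^2K^2\mu^{-4}$, so
\begin{equation}\label{dbound}
d\gtrsim\mu^2+A^2K^2\mu^{-4}+AK\mu^{-1}+A^{2/3}.
\end{equation}
The next lemma is a variant of the smoothing estimates for transport-diffusion equations, see \cite{Hm}. From now on $X$ denotes one of $L^2$, $L^\infty$, $\cN$.

\begin{lemma}\label{lem:damp}
Assume $|w|\leq\delta/2$. Let $f$ have its spectrum in the box of a block, and let $q$ be the multiplier with symbol $\nu|\xi|^2$, $\kappa|\xi|^2$ or $d(\xi)$. In the first two cases the block may be isotropic. If the value $q_0$ at the center is bounded below by a constant, then
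\[
q_0\|f\|_X+\|Df\|_X\leq C\|(D+q)f\|_X+Cq_0\|f(0)\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $y(\cdot)$ be the trajectory of $v$ with $y(t)=x$. For any $\lambda>0$,
\begin{equation}\label{traj}
f(t,x)=e^{-\lambda t}f(0,y(0))+\int_0^te^{-\lambda\tau}(Df+\lambda f)(t-\tau,y(t-\tau))\,d\tau .
\end{equation}
The flow preserves volume and changes $x_3$ by at most $\delta\tau/2$ in time $\tau$. The composition under the integral therefore has norm at most $C(1+\tau)$ on $X$. Taking $\lambda=q_0$ gives the claim with $q_0$ in place of $q$. On functions with spectrum in the box, $q-q_0$ is a convolution with a kernel of mass at most $Cc_0q_0$. It is absorbed when $c_0$ is small.
\end{proof}

In every application the initial term is harmless, because of \eqref{data}.

\section{The bootstrap hypotheses.}\label{sec:boot}

Let $V\in\mathcal C([0,T];H^{50})$, $T\leq T_*$, be a solution with data \eqref{data}. In Sections \ref{sec:boot}--\ref{sec:osc} we assume
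\begin{gather}
\|\omega\|_\infty+\|\av u\|_\infty\leq\ell,\tag{H1}\label{H1}\\
\delta\n{\nabla u}+\nu\n{\nabla^3w}\leq A^{1/3},\tag{H2}\label{H2}\\
\delta^{-1}\n{\nh w}+\n{\partial_3w}\leq A^{-1/2},\tag{H3}\label{H3}\\
\|\nh\theta\|_\infty+\|\nh\theta\|_{L^2}\leq\e^{1/2},\qquad\|\partial_3\theta\|_\infty\leq1.\tag{H4}\label{H4}
\end{gather}

\begin{prop}\label{prop:boot}
Under these hypotheses, \eqref{H1}--\eqref{H4} hold with their right-hand sides halved.
\end{prop}

We begin with some direct consequences. Since $\av w=0$ and $\delta A^{-1/2}=\e^{1/2}$, we have $\n w\leq C\e^{1/2}\leq\delta/2$. The Biot--Savart law gives $\|V\|_\infty\leq C\ell$. With $y_j=\|\nabla^jV(t)\|_{L^2_x}$, the energy estimate reads
\[
\tfrac{d}{dt}y_{50}^2+2\min(\nu,\kappa)\,y_{51}^2\leq C\ell\,y_{50}y_{51},\qquad y_{51}\geq M^{-1/50}y_{50}^{51/50}.
\]
Hence
\begin{equation}\label{crude}
\|V(t)\|_{H^{50}}\leq C(C\ell^2/\nu)^{50}\leq\e^{-50}.
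\end{equation}
For $k\geq\e^{-2}$ it follows that $\|P_kV\|_{C^{10}}\leq k^{-13}$. These frequencies contribute $O(\e^{10})$ to every sum below, and we omit them without comment. Only $O(\ell^2)$ blocks remain, so summation over blocks preserves $\lesssim$. In particular $\Ph$ and $\nh^2\Dh^{-1}$ may be treated as operators of norm $\lesssim1$, and
\begin{equation}\label{first}
\|\nh V\|_\infty\lesssim1,\qquad \n{\tilde u}+\n{\nh\tilde u}+\n{\nabla w}\lesssim A^{-1/2}.
\end{equation}
If $B$ has type $(K,k)$ and is supported in $|\xi|\approx k$, then \eqref{H2} and \eqref{H3} give
\begin{equation}\label{wk}
\n{B\tilde u}+\n{\partial_3Bw}\lesssim\min(A^{-1/2},A^{1/3}\mu^{-2})\leq A^{-1/12}\mu^{-1}.
\end{equation}
Finally let $G=v\cdot\nabla\theta$. We have $(\partial_t-\kappa\partial_3^2)\av\theta=-\av G$. Estimating this heat equation on dyadic intervals of frequencies, we find
\begin{equation}\label{G}
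\|G\|_X+\|\partial_t\av\theta\|_X+\|\partial_3^2\av\theta\|_X+\|\theta\|_\infty\lesssim\e^{1/2}\quad(X=L^2,L^\infty),\qquad \n G\lesssim A^{-1/2}.
\end{equation}

\section{The kernel part.}\label{sec:ker}

\subsection{The vertical vorticity.}

As in \cite[Section 5]{S1}, we integrate in the horizontal variables and use the heat flow in the vertical one. Here this is done on \eqref{PBS} itself.

\begin{lemma}\label{lem:vort}
We have $\|\omega\|_\infty\leq\|\omega_0\|_\infty+1/\ell$ and $\|\av u\|_\infty\leq\|u_0\|_\infty+1$. The function $g=\delta\av{|\nabla\omega|^2}^{1/2}+\delta|\partial_3\av u|$ satisfies $\mathfrak M(g)\lesssim1$. In particular $\|\nabla\omega\|_{L^2}\lesssim1/\delta$.
\end{lemma}

\begin{proof}
The vorticity solves
\[
(D-\nu\Delta)\omega=\omega\,\partial_3w+f,\qquad f=\partial_3u_1\,\partial_2w-\partial_3u_2\,\partial_1w .
\]
Let $p$ be even, $2\leq p\leq2\ell^3$, and $E=\av{\omega^p}$. We multiply by $p\omega^{p-1}$ and write
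$p\omega^p\partial_3w=p\partial_3(w\omega^p)-p^2w\omega^{p-1}\partial_3\omega$. Young's inequality gives
\begin{multline}\label{Ep}
(\partial_t-\nu\partial_3^2)E+\tfrac\nu2p(p-1)\av{\omega^{p-2}|\nabla\omega|^2}\\
\leq(p-1)\partial_3\av{w\omega^p}+p^2\nu^{-1}(w^\sharp)^2E+p\,(\partial_3u)^\sharp(\nh w)^\sharp E^{1-1/p}.
\end{multline}
Let $y=\sup E^{1/p}$. Since $\n{\partial_3u}\n{\nh w}\leq A^{-1/6}$, Duhamel's formula and Lemma \ref{lem:heat} yield
\[
y^p-\|\omega_0\|_\infty^p\lesssim A^{-1/2}y^p+A^{-1/6}y^{p-1}.
\]
If $y\geq\|\omega_0\|_\infty$ we divide by $y^{p-1}$. In all cases $y\leq\|\omega_0\|_\infty+\ell^{-2}$. By \eqref{crude}, $|\omega|\geq\|\omega\|_\infty-\e$ on some horizontal disc of radius $\e^{52}$. Thus $\|\omega\|_\infty\leq\e+\e^{-105/p}y$, and $p\geq\ell^3$ gives the first claim.

Now take $p=2$. Inequality \eqref{Ep} remains true after extension by zero to $t>T$, because the jump of $E$ is negative. As $E\geq0$, the same estimates give $\Gamma*\nu\av{|\nabla\omega|^2}\lesssim1$ at all times.

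For the mean flow, $(\partial_t-\nu\partial_3^2)\av u=-\partial_3\av{wu}$ and $\n{wu}\lesssim\delta A^{-1/2}$. Lemma \ref{lem:heat} bounds $\av u$. It also bounds $\Gamma*\nu|\partial_3\av u|^2$, because
\[
(\partial_t-\nu\partial_3^2)|\av u|^2+\nu|\partial_3\av u|^2\leq-2\partial_3(\av u\cdot\av{wu})+\nu^{-1}|\av{wu}|^2 .
\]
The last assertion of Lemma \ref{lem:heat} now gives $\mathfrak M(g)\lesssim1$.
\end{proof}

\subsection{The vertical shear.}

\begin{lemma}\label{lem:shear}
We have $\delta\n{\nabla u}\lesssim1$ and $\n{P_k\bar u}\lesssim\min(\mu^{-1},\mu^{-3})$.
\end{lemma}

\begin{proof}
Let $\sigma=1+\delta\n{\nabla u}$, and let $B$ be $P_k$ or $k^{-1}\partial_3P_k$. Then $\n{Bu}+\n{B\bar u}\lesssim\sigma/\mu$. The operator $\Ph$ removes the pressure, so
\[
(D-\nu\Delta)B\bar u=\Ph[v\cdot\nabla,B]u+[u\cdot\nh,\Ph]Bu+[w\partial_3,\Ph]Bu .
\]
By \eqref{C1}, \eqref{C2} and \eqref{first}, the first two terms are $\lesssim\sigma/\mu$ in $\cN$. By \eqref{C3} and \eqref{wk}, the third is
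$\lesssim A^{-1/2}\mu\n{Bu}\lesssim\mu^{-1}+A^{-1/2}\mu\n{B\bar u}$.
For $\mu\geq1$ the last term is absorbed in Lemma \ref{lem:damp}, and we get
\begin{equation}\label{high}
\mu^2\n{B\bar u}+\n{DB\bar u}\lesssim\sigma/\mu .
\end{equation}
For $\mu\leq1$ the same bound is read off the equation. It remains to prove $\sigma\lesssim1$.

By \eqref{normprop}, \eqref{first} and \eqref{wk}, we have $\sigma\lesssim1+\sup_k\n{f_k}$, where $f_k=\delta\partial_3P_k\bar u$. Let $\Lambda\geq1$. If $\mu\geq\Lambda$, then $\n{f_k}\lesssim\sigma\Lambda^{-2}$ by \eqref{high}.

Let $\mu\leq\Lambda$. Bernstein's inequality in $x_h$, summed over $K$, gives $\delta|\partial_3\bar u(t,x)|\lesssim g(t,x_3)$ up to the omitted frequencies. Hence $f_k^\sharp\lesssim\Lambda^2\,g*_{x_3}k(1+k|x_3|)^{-2}$, and $\mathfrak M(f_k^\sharp)\lesssim\Lambda^2$. To bound $f_k$ pointwise we use \eqref{traj} with $\lambda=\Lambda^2$, together with $\|Df_k\|_\infty\lesssim\sigma$. For $\tau\leq1$ and $|z-x_3|\leq\delta/2$ we have $|f_k(t-\tau,y(t-\tau))|\leq f_k^\sharp(t-\tau,z)$. We average in $z$ and apply Cauchy--Schwarz. This gives
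\[
\|f_k\|_\infty\lesssim1+\lambda^{1/2}\mathfrak M(f_k^\sharp)+\sigma/\lambda+\sigma e^{-\lambda}.
\]
Altogether $\sigma\lesssim\Lambda^3+\sigma\Lambda^{-2}$. We take for $\Lambda$ a large fixed power of $\ell$.
\end{proof}

The equation of the kernel part is
\begin{equation}\label{ubar}
\partial_t\bar u+\Ph(\bar u\cdot\nh\bar u)-\nu\Delta\bar u=-\Ph(\tilde u\cdot\nh u+\bar u\cdot\nh\tilde u+w\partial_3u).
\end{equation}
By Lemma \ref{lem:shear}, its right-hand side is $\lesssim A^{-1/2}$ in $\cN$, and $\n{\nu\Delta\bar u}\lesssim1$. Therefore
\begin{equation}\label{dtubar}
\n{\partial_t\bar u+\Ph(\bar u\cdot\nh\bar u)}+\|\partial_t\bar u\|_\infty\lesssim1 .
\end{equation}

\section{The oscillating part.}\label{sec:osc}

\subsection{The equation for $w$.}

For a block of type $(K,k)$ we set
\[
S_{L^\infty}=1,\qquad S_{L^2}=1+\mu^{-1},\qquad S_{\cN}=1+K\mu^{-3}.
\]

\begin{lemma}\label{lem:source}
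Let $P$ be a block, or any multiplier of type $(K,k)$ with the same support. Then
\begin{equation}\label{weq}
(D-\nu\Delta)Pw-\e^{-1}\Dh\Delta^{-1}P\theta=r_P,\qquad\|r_P\|_X\lesssim S_X/k .
\end{equation}
\end{lemma}

\begin{proof}
Eliminating the pressure gives $r_P=[v\cdot\nabla,P]w+\partial_3\Delta^{-1}P(\partial_iv_j\partial_jv_i)$. Let $B$ be of type $(k,k)$, supported in $|\xi|\approx k$, with $PB=P$. Then
\[
[v\cdot\nabla,P]w=P[v\cdot\nabla,B]w+[u\cdot\nh,P]Bw+[w\partial_3,P]Bw .
\]
Each term is $\lesssim1/k$ in $\cN$, by \eqref{C1}--\eqref{C3}, \eqref{H3}, \eqref{wk} and Lemma \ref{lem:shear}.

Let $J=\sum_{i,j\leq2}\partial_i\bar u_j\partial_j\bar u_i$. The difference $\partial_iv_j\partial_jv_i-J$ consists of $2\partial_3u\cdot\nh w$, $(\partial_3w)^2$, and products of $\nh\tilde u$ with horizontal gradients. It is $\lesssim1$ in $\cN$. Next, $\|J\|_\infty\lesssim1$ and $\|PJ\|_{L^2}\lesssim k^{-1}\|\nabla\omega\|_{L^2}\lesssim1/\mu$. Finally write $\bar u=\bar u_<+\bar u_>$, where $\bar u_<$ contains the isotropic blocks of size at most $k/C$. Both parts have zero horizontal divergence, and $P$ annihilates the terms quadratic in $\bar u_<$. Thus
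\[
PJ=P\dive_h\big(\bar u_>\cdot\nh(\bar u+\bar u_<)\big),\qquad \n{PJ}\lesssim K\n{\bar u_>}\lesssim K\mu^{-3}.\qedhere
\]
\end{proof}

\subsection{The overdamped modes.}

Let $Q=K/(\e k^3)$. We call a block \emph{overdamped} if $Q\leq1/\Lambda_0$, and a \emph{wave block} otherwise. Here $\Lambda_0$ is a fixed power of $\ell$, chosen in the next proof. Put
\[
\phi=D\theta=\kappa\Delta\theta-w/\e .
\]
This is the defect in the balance of Ligni\`eres.

\begin{lemma}\label{lem:over}
For an overdamped block, $\|P\phi\|_X\lesssim S_X/K$ and $d\|Pw\|_X+\|DPw\|_X\lesssim S_X/k$.
\end{lemma}

\begin{proof}
Substituting $P\theta=(\kappa\Delta)^{-1}P(\phi+w/\e)$ in \eqref{weq}, we get
\[
(D+d(\xi))Pw=r_P+(\e\kappa)^{-1}\Dh\Delta^{-2}P\phi .
\]
The same holds with $k^2\Delta^{-1}P$ in place of $P$. Lemma \ref{lem:damp} gives
\begin{equation}\label{ov1}
d\|Pw\|_X+\|DPw\|_X+k^2\|D\Delta^{-1}Pw\|_X\lesssim\frac{S_X}k+\frac KkQ\|P\phi\|_X .
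\end{equation}
The function $\psi=(\kappa\Delta)^{-1}P\phi=P\theta-(\e\kappa)^{-1}\Delta^{-1}Pw$ solves
\[
(D-\kappa\Delta)\psi=[v\cdot\nabla,P]\theta-(\e\kappa)^{-1}D\Delta^{-1}Pw .
\]
The commutator is $\lesssim1/K$ in $\cN$, by \eqref{C1}, \eqref{H4} and Lemma \ref{lem:shear}. Lemma \ref{lem:damp} and \eqref{ov1} now give $\|P\phi\|_X\lesssim(1+QS_X)/K+Q^2\|P\phi\|_X$. We choose $\Lambda_0$ so that the last term is absorbed.
\end{proof}

\subsection{The waves.}

On wave blocks
\begin{equation}\label{wavezone}
\e k^3\lesssim K,\qquad k\lesssim\e^{-1/2},
\end{equation}
and the decay rate in Lemma \ref{lem:semi} is $\gtrsim k^2$. We write $\dot V=\partial_tV$.

\begin{lemma}\label{lem:wave}
Let $\rho_K=K^{-1}+\delta^{-1}K^{-2}$. For every wave block,
\[
\|P\Pi\dot V\|_{L^\infty_tL^2_x}\lesssim\frac1{Kk},\qquad\|P\Pi\dot V\|_{L^2}\lesssim\frac{\rho_K}k .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $P\Pi\dot V$ over the wave blocks.

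\medskip\noindent\textbf{Step 1: the rest of $\dot V$.} If $\av f=0$, let $\mathcal Ef=(-\nh\Dh^{-1}\partial_3f,f)$. This field is divergence-free, and $(\tilde u,w)=\mathcal Ew$. For each block let $\tilde P$ be a slightly wider multiplier with $\tilde PP=P$. Then $\dot V=Z+Y+V'$, where, summing over overdamped blocks,
\begin{align*}
Y&=\sum\big(\mathcal E\tilde P(DPw-w\partial_3Pw),\ P\phi\big),\\
V'=(u',w',\theta')&=(\partial_t\bar u,0,\partial_t\av\theta)-\sum\big(\mathcal E\tilde P(u\cdot\nh Pw),\ PG\big).
\end{align*}
The operator $\mathcal E\tilde P$ has norm $\lesssim k/K$. By Lemma \ref{lem:over} and \eqref{wk}, each term of $Y$ is $\lesssim S_X/K$ in $X$. Define
\[
[f]=\|f\|_\infty+\sup_KK\|\triangle_K^hf\|_{L^\infty_tL^2_x}+\sup_K\rho_K^{-1}\|\triangle_K^hf\|_{L^2}.
\]
Then $[Y]\lesssim1$. Also $[V]\lesssim1$, by Lemma \ref{lem:vort} for $\bar u$, and by \eqref{first} and \eqref{H4} for $\Pi V$. In $\triangle^h_K(fg)$ one factor has horizontal frequency at least $cK$, so
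\begin{equation}\label{alg}
[fg]\leq C[f][g].
\end{equation}
For $X=L^2,L^\infty$, estimates \eqref{H3}, \eqref{G} and \eqref{dtubar} give
\begin{equation}\label{Vp}
\|(w',\theta')\|_X\lesssim\e^{1/2},\qquad\|u'+\Ph(\bar u\cdot\nh\bar u)\|_X\lesssim1 .
\end{equation}

\medskip\noindent\textbf{Step 2: the forcing.} For $W=(b,\vartheta)$ with $\dive b=0$, let $\mathcal B(W)=v\cdot\nabla W+b\cdot\nabla V$. The field $\Pi\dot V$ solves \eqref{lin} with forcing $-\Pi\mathcal B(\dot V)$, and $\|\dot V(0)\|_{H^{48}}\lesssim1$ by \eqref{data}. For $Y$ and $Z$ we use that $\mathcal B(W)$ is a combination of first derivatives of $V\otimes W$.

For $V'$ we need a cancellation. With $v'=(u',w')$ we have $v\cdot\nabla v'=v'\cdot\nabla v+\curl(v'\times v)$, and $\Pi$ annihilates the curl of a vertical vector. Therefore
\[
\Pi\mathcal B(V')=\Pi\Big(v'\cdot\nabla V+\big(v'\cdot\nabla v+\curl((v'\times v)_h,0),\ \dive(v\theta')\big)\Big).
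\]
Every term of $(v'\times v)_h$ and $v\theta'$ contains $w$, $w'$ or $\theta'$. These terms are $\lesssim\e^{1/2}$ in $L^2\cap L^\infty$, and a derivative costs $k\lesssim\e^{-1/2}$. By \eqref{Vp}, all terms of $v'\cdot\nabla V$ are $\lesssim1$ in $L^2\cap L^\infty$, except $\Ph(\bar u\cdot\nh\bar u)\cdot\nh\bar u$. This one is $\lesssim1$ in $L^\infty$, and its horizontal gradient is $\lesssim1/\delta$ in $L^2$ by Lemma \ref{lem:vort}. Thus $P\Pi\mathcal B(V')$ is $\lesssim1$ in $L^\infty_tL^2_x$ and $\lesssim K\rho_K$ in $L^2$.

Duhamel's formula gains $k^{-2}$. Using $[V\otimes Y]\lesssim1$, we obtain for wave blocks
\begin{align}
k\|P\Pi\dot V\|_{L^\infty_tL^2_x}&\lesssim K^{-1}+\|P(V\otimes Z)\|_{L^\infty_tL^2_x},\label{Z1}\\
k\|P\Pi\dot V\|_{L^2}&\lesssim\rho_K+\|P(V\otimes Z)\|_{L^2}.\label{Z2}
\end{align}

\medskip\noindent\textbf{Step 3: the longest waves.} We show that $z=1+\|Z\|_{L^\infty_tL^2_x}\lesssim1$. Let $\Lambda_1$ be a power of $\ell$, and let $Z_1=(\zeta,\vartheta)$ be the restriction of $Z$ to $|\xi|\leq\Lambda_1$. For $N$ large all blocks meeting this ball are wave blocks. So $Z_1$ is the restriction of $\Pi\dot V$ to $|\xi|\leq\Lambda_1$, $\xi_h\neq0$. By \eqref{Z1},
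\begin{equation}\label{tail}
\|Z-Z_1\|_{L^\infty_tL^2_x}\lesssim z/\Lambda_1 .
\end{equation}
In this step $\|\cdot\|$ and $(\cdot|\cdot)$ refer to $L^2_x$, and $\mathcal R$ denotes any term $\lesssim A^{-1/2}\Lambda_1^{10}z^2$. By Step 2 and \eqref{tail},
\begin{equation}\label{en}
\tfrac12\tfrac d{dt}\|Z_1\|^2+\kappa\|\nabla\vartheta\|^2+(\mathcal B(Z_1)|Z_1)\lesssim(1+z/\Lambda_1)\|\nabla Z_1\| .
\end{equation}
The damping cannot absorb the third term, but this term is essentially a time derivative. Indeed $\|\Pi V\|_\infty\lesssim A^{-1/2}$ and $\zeta_h$ is a horizontal gradient. With $\chi=\partial_3\zeta_h-\nh\zeta_3$ this gives
\[
(\mathcal B(Z_1)|Z_1)=-(V|\zeta\cdot\nabla Z_1)=-(\bar u|\zeta\cdot\nabla\zeta_h)+\mathcal R=-(\bar u|\zeta_3\chi)+\mathcal R .
\]
Up to errors $\lesssim\Lambda_1^3z$ in $L^2_x$, the equation of $Z_1$ gives $\partial_t\vartheta=-\zeta_3/\e$ and $\partial_t\chi=-\nh\vartheta/\e$. Since $(\bar u|\vartheta\nh\vartheta)=0$ and $\|\partial_t\bar u\|_\infty\lesssim1$,
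\[
(\bar u|\zeta_3\chi)=-\e\tfrac d{dt}(\bar u|\vartheta\chi)+\mathcal R .
\]
Up to sign, $\e\vartheta\chi$ is the pseudomomentum of the waves, see \cite{AM}. We use it as a corrector in the manner of \cite{Sch}. In the same way, with $a$ the amplitude of $\zeta$ as in \eqref{lin},
\[
\|\nabla\zeta\|^2-\|\nabla\vartheta\|^2=-\frac d{dt}\sum_\xi\frac{|\xi|^2}{\Omega}\operatorname{Re}(\bar a\hat\vartheta)+\mathcal R .
\]
Both correctors are $\lesssim\e\Lambda_1^3\|Z_1\|^2$. Inserting them in \eqref{en}, we find $E\approx\|Z_1\|^2$ such that
\[
\tfrac d{dt}E+c\kappa E\lesssim(1+z/\Lambda_1)^2+A^{-1/2}\Lambda_1^{10}z^2 .
\]
With \eqref{tail} this yields $z\lesssim1+z/\Lambda_1+A^{-1/4}\Lambda_1^5z$. We fix $\Lambda_1$ first and then take $N$ large. Hence $z\lesssim1$.

\medskip\noindent\textbf{Step 4: iteration.} Now \eqref{Z1} gives $\|Z\|_{L^\infty_tH^1_x}\lesssim1$. Since $\|\nh V\|_\infty\lesssim1$, the last term of \eqref{Z1} is $\lesssim1/K$. This is the first estimate of the lemma. By Bernstein's inequality and $T^{1/2}\lesssim1/\delta$ it implies $[Z]\lesssim1$. The second estimate follows from \eqref{alg} and \eqref{Z2}.
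\end{proof}

By Bernstein's inequality and \eqref{normprop}, the numbers $z_X=\|P\Pi\dot V\|_X$ satisfy
\begin{equation}\label{zX}
z_{L^\infty}\lesssim k^{-1/2},\qquad z_{L^2}\lesssim(\delta k)^{-1},\qquad z_{\cN}\lesssim k^{-1/2}\big(1+(\delta K)^{-1}\big).
\end{equation}

\subsection{Proof of Proposition \ref{prop:boot}.}

Lemmas \ref{lem:vort} and \ref{lem:shear} improve \eqref{H1} and the first term of \eqref{H2}. It remains to estimate $w$ and $\theta$.

On a wave block we substitute $w=\e(\kappa\Delta\theta-\phi)$ in the viscous term of \eqref{weq}:
\[
(\e^{-1}\Dh\Delta^{-1}+\e\nu\kappa\Delta^2)P\theta=\partial_tPw+v\cdot\nabla Pw+\e\nu\Delta P\phi-r_P .
\]
The symbol on the left is $\e\kappa|\xi|^2d(\xi)\geq cK^2/(\e k^2)$. On the right, incompressibility gives $\|\partial_tPw\|_X\lesssim(K/k)z_X$, and \eqref{wk} gives $\|v\cdot\nabla Pw\|_X\lesssim K\|Pw\|_X+1/k$. Also $\phi=\partial_t\theta+G$ and $\e\nu k^2\lesssim K/k$. Therefore
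\begin{equation}\label{thw}
K\|P\theta\|_X\lesssim\e k\big(S_X/K+z_X+\|G\|_X+k\|Pw\|_X\big).
\end{equation}
We insert this in $Pw=\e(\kappa\Delta P\theta-P\phi)$. By \eqref{wavezone} the term containing $Pw$ is absorbed, and $\e^2k^3/K^2\lesssim1/(kd)$. Thus
\begin{equation}\label{wfinal}
\n{Pw}\lesssim\frac{1+K\mu^{-3}}{kd}+\e\big(z_{\cN}+\n G\big).
\end{equation}
By Lemma \ref{lem:over}, \eqref{wfinal} holds on overdamped blocks without its last term.

\medskip\noindent\emph{The vertical velocity.} We multiply \eqref{wfinal} by $K/\delta$, $k$ and $\nu k^3$. By \eqref{dbound} the first term gives, respectively,
\[
\frac K{\mu d}+\frac{K^2}{\mu^4d}\lesssim A^{-1},\qquad
\frac1d+\frac K{\mu^3d}\lesssim A^{-2/3},\qquad
\frac{\mu^2}d+\frac K{\mu d}\lesssim1 .
\]
For $K/(\mu^3d)$ we used $d\gtrsim AK/\mu$ if $\mu\geq1$, and $d\gtrsim A^2K^2\mu^{-4}$ otherwise. For the last term of \eqref{wfinal} we use \eqref{zX}, \eqref{G} and $k\lesssim\e^{-1/2}$. The first two weights give at most $\e^{3/4}/\delta+1/A\lesssim A^{-3/4}$, and the third gives $\nu k^2A^{-3/4}\lesssim A^{1/4}$. Hence
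\[
\delta^{-1}\n{\nh w}+\n{\partial_3w}\lesssim A^{-2/3},\qquad\nu\n{\nabla^3w}\lesssim A^{1/4}.
\]
This improves \eqref{H2} and \eqref{H3}.

\medskip\noindent\emph{The temperature.} Let $X=L^2$ or $L^\infty$. On a wave block $k\|Pw\|_X\lesssim k\e^{1/2}/K\lesssim1/K$, and $\e k/K\lesssim\min(\e k,k^{-2})\leq\e^{2/3}$. So \eqref{thw} gives
\[
K\|P\theta\|_X\lesssim\e^{2/3}+\e/\delta\lesssim\e^{1/2}A^{-1/6},\qquad k\|P\theta\|_\infty\lesssim A^{-1/6}.
\]
On an overdamped block we use $P\theta=(\kappa\Delta)^{-1}P(\phi+w/\e)$, Lemma \ref{lem:over} and \eqref{dbound}:
\[
K\|P\theta\|_X\lesssim S_X\Big(\frac1{k^2}+\frac K{\e k^3d}\Big)\lesssim S_X\min\Big(\e k,\frac1{\delta k^2}\Big).
\]
This is $\lesssim\e^{2/3}\delta^{-1/3}+\e/\delta\lesssim\e^{1/2}A^{-1/6}$. It also gives $k\|P\theta\|_\infty\lesssim\min(\e k^2,1/(\delta k))\leq A^{-1/3}$. The average $\av\theta$ is covered by \eqref{G}. This improves \eqref{H4} and proves the proposition.\qed

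\section{Proof of Theorem \ref{thm:main} and of Corollary \ref{cor}.}\label{sec:proof}

\subsection{Global existence.}

The quantities in \eqref{H1}--\eqref{H4} are continuous in $T$, and by \eqref{data} the inequalities are strict at $T=0$. By Proposition \ref{prop:boot} and \eqref{crude}, the local $H^{50}$ solution extends to $[0,T_*]$ and satisfies them there. Hypothesis \eqref{H3} and Lemmas \ref{lem:vort} and \ref{lem:shear} give \eqref{bounds} on this interval.

The energy identity gives $\|V(T_*)\|_{L^2_x}\leq Me^{-c\ell^2}$. Interpolating with \eqref{crude}, we find $\|V(T_*)\|_{H^5}\leq\e^{10}$. This is much smaller than $\min(\nu,\kappa)$, so the $H^5$ norm decreases from then on. The solution is global, and \eqref{bounds} persists.

\subsection{The limit equation.}

We use the argument of V.~Yudovich \cite{Yu} on each layer. The vorticity of $U$ obeys the maximum principle and $\av U$ solves the heat equation. So $U$ is global, $|U|+|\bar u|\leq C$, and $\av{|\nh U|^p}^{1/p}\leq Cp$ for $p\geq2$. At all times the right-hand side of \eqref{ubar} is at most $A^{-1/3}$. Hence $e=\av{|\bar u-U|^2}$ satisfies
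\[
(\partial_t-\nu\partial_3^2)e\leq Cp\,e^{1-1/p}+CA^{-1/3}\quad\text{for all }p\geq2,\qquad e(t_0)=0 .
\]
By the maximum principle $e\leq y$, where $y'=Cy\log(C/y)$ and $y(t_0)=A^{-1/3}$, with $C$ large. Solving this equation and using $|\tilde u|\leq CA^{-1/2}$ gives \eqref{track}.\qed

\subsection{Ill-prepared data.}

Let $\kappa\geq|\log\e|^2$. The usual energy estimate gives $\|V\|_{H^{100}}\leq2M$ on an interval that depends only on $M$ and the torus. Let $Y$ be the restriction of $\Pi\dot V$ to $|\xi|\leq\e^{-1/10}$. The equations show that $\|\dot V-Y\|_{H^{60}}\leq C$.

On these frequencies either $\xi_h=0$, or $s\leq1$ in Lemma \ref{lem:semi}. In both cases the propagator is at most $2e^{-\kappa|\xi|^2t/10}$. The forcing is a divergence, so
\[
\|Y(t)\|_{H^{60}}\leq\frac C\e e^{-2c\kappa t}+C\int_0^t\frac{e^{-2c\kappa\tau}}{\sqrt{\kappa\tau}}\big(1+\|Y(t-\tau)\|_{H^{60}}\big)\,d\tau .
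\]
Even after multiplication by $e^{c\kappa\tau}$ the kernel has mass $O(1/\kappa)$. Hence $\|Y(t)\|_{H^{60}}\leq C+C\e^{-1}e^{-c\kappa t}$.

Let $t_1=2|\log\e|/(c\kappa)$. On $[t_1/2,t_1]$ we have $\|\dot V\|_{H^{60}}\leq C$. The identities
\[
\nh\theta=\e\big(\nh(D-\nu\Delta)w-\partial_3(D-\nu\Delta)u\big),\qquad w=\e(\kappa\Delta\theta-D\theta)
\]
show that $w$ and $\nh\theta$ are $O(\e\kappa)$ in $H^{55}$ on this interval. From $(\partial_t-\kappa\partial_3^2)\av\theta=-\partial_3\av{w\theta}$ we then get $\|\av\theta(t_1)\|_{H^{50}}\leq C\e$. Thus $V(t_1)$ satisfies \eqref{data} with $2M$, and Theorem \ref{thm:main} applies.\qed

\section{Failure of the limit and proof of Theorem \ref{thm:fail}.}\label{sec:fail}

Here $\kappa$ and $A$ are fixed, $\nu=A\e$, and constants may depend on $\kappa$ and $A$. We follow the method of E.~Grenier \cite{Gr}. Set $y=x_3/\delta$, $w=\delta W$, $\theta=\delta\Theta$ and $\Delta_\nu=\partial_y^2+\nu\Dh$. Then $D=\partial_t+u\cdot\nh+W\partial_y$, and \eqref{PBS} becomes
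\begin{equation}\label{scaled}
\begin{aligned}
&Du-\Delta_\nu u+\nh\pi=0,&&\nu(DW-\Delta_\nu W)+\partial_y\pi-A\Theta=0,\\
&\dive_hu+\partial_yW=0,&&\nu D\Theta-\kappa\Delta_\nu\Theta+AW=0 .
\end{aligned}
\end{equation}
We look for solutions with $y$-frequencies in $b\mathbb Z$, with $u,\pi$ even and $W,\Theta$ odd in $y$. The number $b>0$ is fixed below. We take the sequence of $\e$ for which $a_3b/\delta$ is an integer, so that these solutions live on $\T^3$. Let $\alpha=1/a_1$, choose $n\geq2\alpha$ with $a_2n\in\mathbb N$, and put $U=\sin nx_2$. The shear $u=e^{-\nu n^2t}Ue_1$ is an exact solution.

\subsection{The linear instability.}

Let $\mathcal L$ be the linearization at $Ue_1$ of \eqref{scaled} with $\nu=0$. Consider functions $e^{st+i\alpha'x_1+ib'y}f(x_2)$ with $\operatorname{Re}s>0$. If $b'\neq0$, elimination of $W$ and $\Theta$ gives
\[
\dive_hu=-\tau\pi,\qquad\tau=\kappa b'^4/A^2 .
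\]
If $b'=0$, then $W=\Theta=0$ by parity, and the same relation holds. With $\beta=s+b'^2+i\alpha'U$, elimination of $u$ gives the periodic equation
\begin{equation}\label{ode}
-(\beta^{-2}\pi')'+\alpha'^2\beta^{-2}\pi+\tau\beta^{-1}\pi=0 .
\end{equation}
Sources in the equations for $u$, $W$ and $\Theta$ only add a right-hand side, which is holomorphic in $s$.

For $(\alpha',b')\neq0$, the operator in \eqref{ode} is Fredholm of index zero, holomorphic in $s$, and coercive for large real $s$. Its inverse is therefore meromorphic in $\operatorname{Re}s>0$. The case $\alpha'=b'=0$ is solved directly. So $\mathcal L$ has a meromorphic solution operator $\mathcal S(s)$ on smooth functions. For a source $t^je^{s_0t}f$, a solution is the residue of $j!\,e^{st}\mathcal S(s)f/(s-s_0)^{j+1}$ at $s_0$. It is again $e^{s_0t}$ times a polynomial in $t$.

For $\alpha'=\alpha$ and $b'=0$ there is an eigenvalue $s=\alpha x/2>0$. We recall the argument of L.~Meshalkin and Ya.~Sinai \cite{MS}. Let $\varrho_j=1-n^2/(\alpha^2+j^2n^2)$, and write the vorticity as $\sum_j\varrho_j^{-1}y_je^{ijnx_2}$. The eigenvalue equation is $xy_j/\varrho_j=y_{j+1}-y_{j-1}$. For $j\geq1$, the convergent continued fraction $r_j=1/(x/\varrho_j+r_{j+1})$ gives an exponentially decaying solution $y_j=-r_jy_{j-1}$. We extend it by $y_{-j}=(-1)^jy_j$. The equation for $j=0$ becomes $r_1(x)=x/(2|\varrho_0|)$. It has a positive root, because $|\varrho_0|\geq3$ and $(x/\varrho_1+1/x)^{-1}\leq r_1\leq1/x$.

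Equation \eqref{ode} has a periodic solution exactly when its monodromy matrix has the eigenvalue $1$. This is the vanishing of a determinant which is holomorphic in $(s+b'^2,\tau)$. By Hurwitz's theorem, for $b'=b$ small there is still an eigenvalue, with real part $\lambda>0$. We fix such a $b$. Combining $\pm b$ and taking real parts, we obtain a real solution $\Phi_{1,0}$ of $\mathcal L\Phi_{1,0}=0$ with the required parity. Since $\tau\pi\neq0$, its horizontal divergence has $L^2$ norm $c_1e^{\lambda t}$ with $c_1>0$.

\subsection{The approximate solution.}

For $t\leq0$ we insert in \eqref{scaled} the sum of the exact shear and
\[
\sum_{1\leq q\leq J}\ \sum_{0\leq j\leq J'}\nu^j\Phi_{q,j},
\]
and we expand $e^{-\nu n^2t}$ in powers of $\nu$. Then $\mathcal L\Phi_{q,j}$ is determined by terms of lower indices, and the divergence constraint has no source. By the previous subsection we can take for $\Phi_{q,j}$ a finite sum of terms $t^le^{st+i\alpha'x_1+ib'y}f(x_2)$ with $\operatorname{Re}s=q\lambda$. We can also take it real and of the right parity. Its velocity has zero average, since the sources are divergences.

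Let $T=4m|\log\e|/\lambda$. Given $J$, choose $J'=4m(J+1)$. On $[-T,0]$ the residual $r$ in \eqref{scaled} satisfies
\[
\rho(t):=\|r(t)\|_{H^7}^2\leq C_Je^{(2J+1)\lambda t}.
\]
Sobolev norms are now taken in the variables $(x_h,y)$, on a fixed torus. Let $V_a=(u_a,\delta W_a,\delta\Theta_a)$ be the approximate solution. Given $\eta>0$, the sum over $q,j$ is at most $\eta$ in $H^{10}$ for $t\leq-t_0$, if $t_0=t_0(J,\eta)$ is large. In $H^m(\T^3)$, the distance from $V_a(-T)$ to the shear is at most $C_J\delta^{-m}e^{-\lambda T/2}\leq\e^m$. We take $V_0=V_a(-T)$ and $\gamma_\e=e^{\nu n^2T}$.

\subsection{The remainder.}

Let $V_a+R$ be the solution of \eqref{PBS} with $R(-T)=0$, and write $R=(u,w,\theta)$, $v=(u,w)$. Let $\|\cdot\|$ and $(\cdot|\cdot)$ refer to $H^6$, and keep $\nabla=(\nh,\delta^{-1}\partial_y)$. Put
\[
E=\|R\|^2,\qquad\mathcal D=\nu\|\nabla v\|^2+\kappa\|\nabla\theta\|^2,\qquad\mathcal D'=\e^{-2}\big\||\nabla|^{-1}w\big\|^2 .
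\]
We work for $t\leq-t_0$, as long as $E\leq\eta^2$. The constants $C$ below do not depend on $J$. We use repeatedly that $\e\approx\delta^2$, and that $|\nabla|\geq b/\delta$ on odd functions. The forcing in the equation of $R$ is
\[
F=-(v_a+v)\cdot\nabla R-v\cdot\nabla V_a-(r_u,\delta^{-1}r_W,\delta^{-1}r_\Theta).
\]
Incompressibility and parity give $\|w/\delta\|_{H^5}\leq CE^{1/2}$. So in the $H^6$ energy estimate all transport terms are at most $CE$, except those in which six derivatives $\partial^\gamma$ fall on $w$. For these, duality gives
\[
\Big|\int\frac{\partial^\gamma w}\delta\ \partial_y(V_a+R)\cdot\partial^\gamma R\,\Big|
\leq C\sqrt{\mathcal D'}\ \delta\big\|\nabla\big(\partial_y(V_a+R)\cdot\partial^\gamma R\big)\big\|_{L^2}
\leq C\eta\sqrt{\mathcal D'}\sqrt{\mathcal D+E},
\]
because the shear does not depend on $y$. Treating $r_W$ by the same duality, we get
\begin{equation}\label{rem1}
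\tfrac d{dt}E+2\mathcal D\leq CE+C\eta(\mathcal D+\mathcal D')+C\sqrt{\rho}\,\sqrt{E+\mathcal D+\mathcal D'} .
\end{equation}
To recover $\mathcal D'$ we use $I=\e^{-1}(\theta\,|\,|\nabla|^{-2}w)$, which satisfies $|I|\leq CE$. With $\mathbb P$ the Leray projector,
\begin{multline*}
\tfrac d{dt}I=-\mathcal D'-\e^{-1}(\kappa+\nu)(\theta|w)+\e^{-2}\big\|\nh|\nabla|^{-2}\theta\big\|^2\\
+\e^{-1}(F_4\,|\,|\nabla|^{-2}w)+\e^{-1}(|\nabla|^{-2}\theta\,|\,(\mathbb PF)_3).
\end{multline*}
The functions $F_4$ and $(\mathbb PF)_3$ are odd, and the transport terms are divergences. So after applying $|\nabla|^{-1}$ they have norm at most $C\sqrt{E+\rho}$. Also $\e^{-1}\||\nabla|^{-1}\theta\|\leq C\sqrt{\mathcal D}$. Hence
\begin{equation}\label{rem2}
\tfrac d{dt}I\leq-\tfrac12\mathcal D'+C(\mathcal D+E+\rho).
\end{equation}
We add a small multiple $c$ of \eqref{rem2} to \eqref{rem1}, and then fix $\eta$ small. The function $\tilde E=E+cI\approx E$ satisfies $\frac d{dt}\tilde E\leq C_*(\tilde E+\rho)$, with $C_*$ independent of $J$ and $\e$.

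We now choose $J$ with $2J\lambda>C_*$. Then $E\leq C_Je^{(2J+1)\lambda t}$. For $t_0$ large this stays below $\eta^2/2$, so the solution is smooth on $[-T,-t_0]$. At time $-t_0$ its horizontal divergence has $L^2$ norm at least
\[
c_1e^{-\lambda t_0}-C_Je^{-3\lambda t_0/2}-C_J\nu .
\]
We fix $t_0$ large and let $\e\to0$. Mean squares are the same in the variables $(x_h,y)$ and on $\T^3$. This proves Theorem \ref{thm:fail}, with $T_\e=T-t_0$.\qed

\end{document}
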